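\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cl}{\mathfrak{c}}
\newcommand{\dd}{\mathrm{d}_{\pm}}
\newcommand{\MA}{\mathbb{A}}
\newcommand{\MI}{\mathbb{I}}
\newcommand{\MF}{\mathbb{F}}
\newcommand{\MZ}{\mathbb{Z}}
\newcommand{\MQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Qpi}{\mathcal{Q}_{p,\infty}}

\begin{document}

\title[The orthogonal character table of $\SL_2(q)$: a short proof]
{A short computation of the orthogonal character table of $\SL_2(q)$}
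\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonal character table of $\SL_2(q)$, due to Braun and Nebe, is derived without
modular or integral representation theory. Two rows of the table for odd $q$ are corrected,
and the case left open for even $q$ is settled.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\chi$ a complex irreducible character of $G$. Put
$K=\MQ(\chi)\cap\RR$ and let $W$ be the simple $KG$-module whose character contains $\chi$.
Averaging over $G$ produces invariant quadratic forms on $W$. The orthogonal character table
of $G$ records their discriminants and Clifford invariants.

For $G=\SL_2(q)$, $q=p^n$, this table was computed by Braun and Nebe \cite{BN}. (We always
refer to the arXiv version of that paper.) The difficult entry in their main result,
\cite[Theorem 4.2]{BN}, is the Clifford invariant of the characters of degree $(q+1)/2$ for
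$q\equiv1\pmod 4$. They treat the primes $\ell\neq 2,p$ by means of decomposition numbers and
Clifford orders, and the prime $2$ by means of Plesken's description \cite{Plesken} of the
$2$-adic group ring. Quicker methods for discriminants have appeared since
\cite{NebeDet,NebeDisc,HN}, but we know of no other proof for this Clifford invariant that
covers all $q$.

We place $W$ inside a monomial module and read off from a trace that
\[
W\cong\langle\tfrac12\rangle\perp P,
\]
where $P$ is the image of a symmetric idempotent matrix with denominator $q$. All primes
$\ell\ne p$, including $2$, are then handled at once, and reciprocity takes care of $p$.
The other rows need a few lines each. From the literature on these groups we use only the
ordinary character tables of $\SL_2(q)$ and $\PGL_2(q)$ and the Schur indices of $\SL_2(q)$,
all of which are also used in \cite{BN}.

Two rows of \cite[Theorem 4.2]{BN} are false as printed, and we prove their corrected form
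(see Remark \ref{corrections}). For $q=2^n$ the monomial modules give a closed formula for the
Clifford invariant in degree $q+1$. This answers the question in \cite[Remark 6.5]{BN}
(see Section \ref{sec:even}).

\section{Invariants of quadratic spaces}

The facts in this section are standard, see \cite[Chapter 5]{Lam}. Let $V=(V,F)$ be a
non-degenerate symmetric bilinear space of dimension $m$ over a field $K$ of characteristic
$0$. We write $tV$ for $(V,tF)$ and $\langle t_1,\dots,t_m\rangle$ for a diagonal form, and we
put
\[
\dd(V)=(-1)^{m(m-1)/2}\det(V)\in K^\times/(K^\times)^2 .
\]
The Clifford algebra of $V$ is defined by the relations $v^2=F(v,v)$. The \emph{Clifford
invariant} $\cl(V)\in\Br(K)$ is the class of this algebra for even $m$, and the class of its
even part for odd $m$. In particular $\cl(\langle s,t\rangle)$ is the quaternion symbol $(s,t)$.
If $V'$ has even dimension, then
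\begin{align}
\cl(tV)&=\begin{cases}\cl(V)& m\text{ odd},\\ \cl(V)\,(t,\dd(V))& m\text{ even},\end{cases}
\label{scale}\\
\cl(V\perp V')&=\cl(V)\,\cl(V')\,\bigl((-1)^m\dd(V),\dd(V')\bigr).\label{sum}
\end{align}

\begin{Example}\label{standard}
(a) The space $\MI_m=\langle1,\dots,1\rangle$ has
\[
\cl(\MI_m)=\begin{cases}1& m\equiv 0,1,2,7\pmod 8,\\ (-1,-1)& m\equiv3,4,5,6\pmod 8.\end{cases}
\]
(b) The vectors of coordinate sum $0$ in $\MI_m$ form a space $\MA_{m-1}$ with
$\MA_{m-1}\perp\langle m\rangle\cong\MI_m$. For even $m$, adding $\langle -m\rangle$ to both
sides and using \eqref{sum} gives $\cl(\MA_{m-1})=\cl(\MI_m)\,(m,(-1)^{m/2})$.

\noindent
(c) The norm form of a quaternion algebra $D$ has discriminant $1$ and Clifford invariant $[D]$.
\end{Example}

Over a number field a Brauer class is determined by its local invariants, and these add up to
zero \cite[Section 32]{Reiner}. So two classes that agree at all places but one are equal. We
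refer to this as \emph{reciprocity}. The rational quaternion algebra ramified exactly at $p$
and $\infty$ is denoted by $\Qpi$.

\section{Methods}

\subsection{Orthogonal character tables}

Let $\chi$, $K$, $W$ be as in the introduction, put $D=\End_{KG}(W)$, and let $F$ be a positive
definite $G$-invariant symmetric bilinear form on $W$. The module $W$ is \emph{uniform} if
every invariant symmetric bilinear form is a multiple of $F$. This will always be the case
below. Following \cite{BN}, put $\dd(\chi)=\dd(W,F)$ if $\dim_K(W)$ is even, and
$\cl(\chi)=\cl(W,F)$ if $\dim_K(W)$ is odd or $\dd(\chi)=1$. By \eqref{scale} these values do
not change when $F$ is scaled. In particular the convention $v^2=\frac12F(v,v)$ of \cite{BN}
leads to the same table.

The formulas in the next lemma are due to Turull \cite{Turull}. The proof is the classical
diagonalization of Hermitian forms, cf.\ \cite[Chapter 10]{Scharlau}.

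\begin{Lemma}\label{quaternion}
If $D$ is $K$, a totally imaginary quadratic extension of $K$, or a totally definite quaternion
algebra over $K$, then $W$ is uniform. In the last case $\dd(\chi)=1$ and
$\cl(\chi)=[D]^{\dim_K(W)/4}$.
\end{Lemma}

\begin{proof}
The adjoint involution $x\mapsto x^*$ of $F$ preserves $D$, and the invariant symmetric forms
are the $F(xv,w)$ with $x=x^*\in D$. Such an $x$ has real eigenvalues, whereas the elements of
$D\setminus K$ do not. So $x\in K$ and $W$ is uniform.

Let $D$ be a quaternion algebra. For $x\in D$ the self-adjoint elements $x+x^*$ and $x^*x$ lie
in $K$, so $x^*x$ is the norm of $x$. As $F(xv,xv)=x^*x\,F(v,v)$, every subspace $Dv\neq 0$ is a
scaled copy of the norm form. Its orthogonal complement is $D$-stable, so $W$ is an orthogonal
sum of $\dim_K(W)/4$ such subspaces. Now use Example \ref{standard}(c), \eqref{scale} and
\eqref{sum}.
\end{proof}

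\subsection{Determinants from isometries}

Both statements in this subsection are known, see \cite{NebeDet} and
\cite[Corollary 4.4]{NebeDisc}. We include their short proofs.

\begin{Lemma}\label{skew}
If $g$ is an isometry of $V$ and $g-g^{-1}$ is invertible, then $\det(V)=\det(g-g^{-1})$ modulo
squares.
\end{Lemma}

\begin{proof}
The form $F((g-g^{-1})v,w)$ is alternating and non-degenerate, so its determinant is a non-zero
square.
\end{proof}

\begin{Corollary}\label{pgroup}
Let $U$ be an elementary abelian group of odd order $q=p^n$ with regular character $\rho$. If
$U$ acts on $V$ by isometries with character $\rho-\one$, then $\det(V)=q$ modulo squares.
\end{Corollary}

\begin{proof}
The space $V$ is the orthogonal sum of the fixed spaces $V^H$ of the subgroups $H$ of index $p$.
An element $g\in U\setminus H$ has each primitive $p$-th root of unity $\zeta$ exactly once as an
eigenvalue on $V^H$. Hence $\det(V^H)=\prod_\zeta(\zeta-\zeta^{-1})=p$. The number of subgroups
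$H$ is $1+p+\dots+p^{n-1}\equiv n\pmod 2$.
\end{proof}

\subsection{Integral idempotents}

\begin{Lemma}\label{idempotent}
Let $\ell$ be any prime and $K$ a finite extension of $\MQ_\ell$ with valuation ring $R$. Let
$e\in R^{m\times m}$ be a symmetric idempotent of even rank whose image $P=eK^m\le\MI_m$ lies in
$\MA_{m-1}$. Then $\cl(\langle\frac12\rangle\perp P)=1$.
\end{Lemma}

\begin{proof}
By \eqref{scale} and \eqref{sum} we have $\cl(\langle\frac12\rangle\perp P)=\cl(-\frac12P)$.
Since $\sum_r x_r=0$ for $x\in P$, the quadratic form of $-\frac12P$ is
\[
Q(x)=-\frac12\sum_r x_r^2=\sum_{r<s}x_rx_s .
\]
So $Q$ takes values in $R$ on $L=eR^m$. Its polar form $-\sum_r x_ry_r$ is unimodular on $L$,
because $R^m=L\perp(1-e)R^m$.

A quadratic lattice $(L,Q)$ of even rank with these two properties has trivial Clifford
invariant. We recall the standard argument (cf.\ \cite[Section 15]{Kneser}). As the polar form is
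unimodular, Hensel's lemma lifts every non-zero solution of $Q(x)=0$ or $Q(x)=1$ from the finite
residue field to $R$. In rank at least $4$ the reduction of $Q$ is isotropic, so $L$ contains a
primitive $x$ with $Q(x)=0$. Together with a vector that pairs with it to $1$, it spans a
unimodular hyperbolic plane. This plane splits off, and by \eqref{sum} it may be omitted. In
rank $2$ the reduction is hyperbolic or the norm form of a quadratic field extension, so it
represents $1$. Then $Q\cong\langle1,t\rangle$ over $K$ for some $t$, and $(1,t)=1$.
\end{proof}

\section{The orthogonal character table of $\SL_2(q)$ for odd $q$}\label{sec:odd}

Let $G=\SL_2(q)$ with $q=p^n$ odd. Fix a generator $\nu$ of $\MF_q^\times$ and an element $b\in G$
of order $q+1$, and put
\[
z=\begin{pmatrix}-1&0\\0&-1\end{pmatrix},\quad
a=\begin{pmatrix}\nu&0\\0&\nu^{-1}\end{pmatrix},\quad
u_x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
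U=\{u_x\mid x\in\MF_q\}.
\]
Let $\kappa$ be the quadratic character of $\MF_q^\times$, and write
$\varepsilon=(-1)^{(q-1)/2}$, $\zeta_r=\exp(2\pi\sqrt{-1}/r)$ and
$\vartheta_r^{(s)}=\zeta_r^s+\zeta_r^{-s}$. By \cite[Theorem 38.1]{Dornhoff} the irreducible
characters of $G$ are the following, where $1\le i\le\frac{q-3}2$, $1\le j\le\frac{q-1}2$,
$x\ne0$, and $a^k$, $b^k$ are non-central.
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{c|ccccc}
 & $1$ & $z$ & $u_x$ & $a^k$ & $b^k$\\ \hline
$\one$ & $1$ & $1$ & $1$ & $1$ & $1$\\
$\psi$ & $q$ & $q$ & $0$ & $1$ & $-1$\\
$\chi_i$ & $q+1$ & $(-1)^i(q+1)$ & $1$ & $\vartheta_{q-1}^{(ik)}$ & $0$\\
$\theta_j$ & $q-1$ & $(-1)^j(q-1)$ & $-1$ & $0$ & $-\vartheta_{q+1}^{(jk)}$\\
$\xi_1,\xi_2$ & $\frac{q+1}2$ & $\varepsilon\frac{q+1}2$ &
 $\frac12(1\pm\kappa(x)\sqrt{\varepsilon q})$ & $(-1)^k$ & $0$\\
$\eta_1,\eta_2$ & $\frac{q-1}2$ & $-\varepsilon\frac{q-1}2$ &
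 $\frac12(-1\pm\kappa(x)\sqrt{\varepsilon q})$ & $0$ & $(-1)^{k+1}$
\end{tabular}
\end{center}

\begin{Theorem}[Janusz \cite{Janusz}]\label{schur}
If $\chi$ is real valued and $\chi(z)=-\chi(1)$, then $D=\End_{KG}(W)$ is a totally definite
quaternion algebra over $K$. For $\chi=\eta_1,\eta_2$ and $q\equiv1\pmod4$ this algebra is
$\Qpi\otimes K$. All other irreducible characters of $G$ have Schur index $1$, so that
$D\cong\MQ(\chi)$.
\end{Theorem}

\begin{Theorem}[{cf.\ \cite[Theorem 4.2]{BN}}]\label{main}
For odd $q$ the invariants of the irreducible characters of $\SL_2(q)$ are as follows. A dash
marks an invariant that is not defined.
\begin{center}
\small
\def\arraystretch{1.35}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$\chi$ & $K$ & $\dim_K(W)$ & $\cl(\chi)$ & $\dd(\chi)$ & $q$\\ \hline\hline
$\one$ & $\MQ$ & $1$ & $1$ & $-$ & all\\ \hline
$\psi$ & $\MQ$ & $q$ & $\cl(\MA_q)$ & $-$ & all\\ \hline
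$\chi_i$, $i$ even & $\MQ(\vartheta_{q-1}^{(i)})$ & $q+1$ & $-$ &
 $\varepsilon(\vartheta_{q-1}^{(2i)}-2)q$ & all\\ \hline
$\chi_i$, $i$ odd & $\MQ(\vartheta_{q-1}^{(i)})$ & $2(q+1)$ & $[D]$ & $1$ & $1\bmod4$\\
 & & & $1$ & $1$ & $3\bmod4$\\ \hline
$\theta_j$, $j$ even & $\MQ(\vartheta_{q+1}^{(j)})$ & $q-1$ & $1$ if $q$ is a square &
 $\varepsilon q$ & all\\ \hline
$\theta_j$, $j$ odd & $\MQ(\vartheta_{q+1}^{(j)})$ & $2(q-1)$ & $1$ & $1$ & $1\bmod4$\\
 & & & $[D]$ & $1$ & $3\bmod4$\\ \hline
$\xi_1,\xi_2$ & $\MQ(\sqrt q)$ & $\frac{q+1}2$ & $1$ & $-$ & $1,13\bmod16$\\
 & & & $[\Qpi\otimes K]$ & $-$ & $5,9\bmod16$\\ \hline
$\xi_1=\overline{\xi_2}$ & $\MQ$ & $q+1$ & $(-1,-1)$ & $1$ & $3\bmod8$\\
 & & & $1$ & $1$ & $7\bmod8$\\ \hline
$\eta_1,\eta_2$ & $\MQ(\sqrt q)$ & $q-1$ & $1$ & $1$ & $1\bmod8$\\
 & & & $[\Qpi\otimes K]$ & $1$ & $5\bmod8$\\ \hline
$\eta_1=\overline{\eta_2}$ & $\MQ$ & $q-1$ & $-$ & $-q$ & $3\bmod4$\\ \hline
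\end{tabular}
\end{center}
\end{Theorem}

\begin{Remark}\label{corrections}
The table in \cite{BN} differs from this one in two rows. For $\xi_1=\overline{\xi_2}$ it has the
two Clifford invariants interchanged, and for $\eta_1,\eta_2$ it lists $[\Qpi\otimes K]$ also
when $q\equiv1\pmod8$. Those values fail at the real places: by Example \ref{standard}(a), a
positive definite real form has trivial Clifford invariant in dimension $0$ modulo $8$ and
non-trivial Clifford invariant in dimension $4$ modulo $8$.
\end{Remark}

\section{The proof of Theorem \ref{main}}

The columns $K$ and $\dim_K(W)$ follow from the character table and Theorem \ref{schur}. Every
$W$ is uniform by Lemma \ref{quaternion}, so it suffices to examine one non-zero invariant form.

\subsection{The characters of Schur index 2}

These are $\chi_i$ for odd $i$, $\theta_j$ for odd $j$, and $\eta_1,\eta_2$ for
$q\equiv1\pmod4$. Their rows are given by Lemma \ref{quaternion}, since $[D]$ has order $2$ and
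the exponent $\dim_K(W)/4$ equals $\frac{q+1}2$, $\frac{q-1}2$ and $\frac{q-1}4$, respectively.

\subsection{The monomial modules}\label{monomial}

Let $M_i$ be induced from the linear character of $B=U\langle a\rangle$ that is trivial on $U$ and
maps $a$ to $\zeta_{q-1}^i$. Its character is $\one+\psi$ for $i=0$, $\chi_i$ for
$0<i<\frac{q-1}2$, and $\xi_1+\xi_2$ for $i=\frac{q-1}2$. With
$\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ we have
$G=B\sqcup U\sigma B$, so $M_i$ has the basis
\[
v_\infty=1\otimes1,\qquad v_u=u\sigma\otimes1\quad(u\in U).
\]
Up to roots of unity, $G$ permutes this basis transitively. The group $U$ fixes $v_\infty$ and
permutes the $v_u$ regularly. So $M_i^U$ is spanned by $v_\infty$ and $s=\sum_u v_u$, and as
$a\sigma=\sigma a^{-1}$ we have
\begin{equation}\label{torus}
av_\infty=\zeta_{q-1}^{i}v_\infty,\qquad as=\zeta_{q-1}^{-i}s.
\end{equation}

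For $i=0$ and $i=\frac{q-1}2$ the group acts by signed permutation matrices, so it preserves the
rational form $\MI_{q+1}$. Hence $W\cong\MA_q$ for $\chi=\psi$, and $W\cong\MI_{q+1}$ for
$\chi=\xi_1=\overline{\xi_2}$, $q\equiv3\pmod4$. Example \ref{standard} gives these two rows, and
the row of $\one$ is clear.

\subsection{The remaining discriminants}

As in \cite{BN,HN} we restrict to $B$. If $\chi=\theta_j$ with $j$ even, or
$\chi=\eta_1=\overline{\eta_2}$, then $U$ acts on $W$ with character $\rho-\one$.
Corollary \ref{pgroup} gives $\det(W)=q$, so $\dd(\chi)=\varepsilon q$.

If $\chi=\chi_i$ with $i$ even, then $W=W^U\perp W'$, where $U$ acts on $W'$ with character
$\rho-\one$. Again $\det(W')=q$. By \eqref{torus} and Lemma \ref{skew} with $g=a$,
\[
\det(W^U)=-(\zeta_{q-1}^i-\zeta_{q-1}^{-i})^2=2-\vartheta_{q-1}^{(2i)} .
\]
Therefore $\dd(\chi_i)=\varepsilon(\vartheta_{q-1}^{(2i)}-2)q$.

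For odd $n$ none of these discriminants is trivial, because $p$ is unramified in
$\MQ(\zeta_{q\pm1})$ and so $\varepsilon q$ is not a square there. For even $n$ we have
$\dd(\chi_i)<0$ and $\dd(\theta_j)=1$. So in these three rows a Clifford invariant is required
only for $\theta_j$ with $q$ a square.

\subsection{The characters $\theta_j$, $j$ even, for square $q$}

Here $q\equiv1\pmod8$. Following \cite{BN} we pass to $\PGL_2(q)$. Let $C\le\PGL_2(q)$ be the
cyclic group of order $q+1$ that contains the image $\bar b$ of $b$. For every linear character
$\omega$ of $C$ with $\omega^2\neq\one$, the group $\PGL_2(q)$ has an irreducible character
$\Theta$ of degree $q-1$ with value $-1$ on the elements of order $p$, value
$-\omega(g)-\omega(g)^{-1}$ on the conjugates of $g\in C\setminus\{1\}$, and value $0$ on all
other non-trivial elements \cite{Steinberg}. Since $\bar b$ has odd order $\frac{q+1}2$, we may
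take $\omega(\bar b)=\zeta_{q+1}^j$ and let $\omega$ be trivial on the involution of $C$. Then
$\Theta$ has values in $K$ and pulls back to $\theta_j$.

On the affine group $\{x\mapsto rx+t\}\le\PGL_2(q)$, the value of $\Theta$ is the number of fixed
points on $\MF_q$ minus $1$. This is the character of the rational module $\MA_{q-1}$, which is
absolutely irreducible by double transitivity. Hence $\Theta$ has Schur index $1$
\cite[Lemma 10.4]{Isaacs}, so $\PGL_2(q)$ acts on $W$, and a form invariant under this larger
group is a multiple of $\MA_{q-1}\otimes K$. As $q$ is a square, Witt cancellation in
$\MA_{q-1}\perp\langle q\rangle\cong\MI_q$ gives $\MA_{q-1}\cong\MI_{q-1}$. Thus
$\cl(\theta_j)=1$ by Example \ref{standard}(a).

\subsection{The characters $\xi_1$, $\xi_2$ for $q\equiv1\pmod4$}

Let $\xi\in\{\xi_1,\xi_2\}$ and consider $M=M_{(q-1)/2}$ over $K=\MQ(\sqrt q)$, with the invariant
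form $F$ for which $v_\infty$ and the $v_u$ are orthonormal. The central idempotent of $\xi$ in
$KG$ acts on $M$ as the orthogonal projection $\pi$ onto a submodule $W$ with character $\xi$.

The projection $\pi$ commutes with a transitive group of signed permutation matrices, so its
$q+1$ diagonal entries are equal. Its trace is $\frac{q+1}2$, and therefore
\[
F(\pi v_\infty,\pi v_\infty)=F(\pi v_\infty,v_\infty)=\tfrac12 .
\]
As $\dim (W^U)=\frac1q\sum_{u\in U}\xi(u)=1$, the vector $\pi v_\infty$ spans $W^U$. Thus
\[
W=\langle\tfrac12\rangle\perp P,
\]
where $P$ is a $KU$-module of even dimension $\frac{q-1}2$ with character $\xi|_U-\one$.

Having no non-zero $U$-fixed vector, $P$ is orthogonal to $v_\infty$ and $s$. So it lies in the
regular $KU$-module $\bigoplus_uKv_u\cong\MI_q$, and in fact in $\MA_{q-1}$. Each linear
character of $U$ occurs only once in the regular module. Hence $P$ is the image of the sum of the
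idempotents of the linear constituents of $\xi|_U-\one$, that is, of
\[
e=\frac1q\sum_{u\in U}\bigl(\xi(u^{-1})-1\bigr)\,u .
\]
The matrix of $e$ in the basis $(v_u)$ is symmetric because $\xi$ is real, and its entries are
integers of $K$ divided by $q$. By Lemma \ref{idempotent}, $\cl(\xi)$ is trivial at every finite
place not above $p$.

At each real place $W$ is positive definite of dimension $\frac{q+1}2$. By
Example \ref{standard}(a), $\cl(\xi)$ is trivial there if $q\equiv1,13\pmod{16}$ and non-trivial
if $q\equiv5,9\pmod{16}$. So $\cl(\xi)$ agrees with $1$, respectively with $[\Qpi\otimes K]$, away
from the unique place of $K$ above $p$. By reciprocity it equals this class, and the proof of
Theorem \ref{main} is complete. \qed

\begin{Remark}
Settling the prime $2$ with an even lattice is the idea of \cite[Lemma 5.2]{BN}, where the
existence of the lattice is deduced from \cite{Plesken}. The matrices that replace this step are
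classical: $\sqrt q\,(2\pi-1)$ is a conference matrix of Paley \cite{Paley}, and $e$ is the
idempotent familiar from quadratic residue codes. For other lattices attached to conference
matrices see \cite{Chapman,BFGMN}.
\end{Remark}

\section{The orthogonal character table of $\SL_2(2^n)$}\label{sec:even}

Let $G=\SL_2(q)$ with $q=2^n\ge4$. Its irreducible characters are $\one$, $\psi$, $\chi_i$
($1\le i\le\frac{q-2}2$) and $\theta_j$ ($1\le j\le\frac q2$), and their values on $1$, $u_x$,
$a^k$, $b^k$ are as in Section \ref{sec:odd} \cite[Theorem 38.2]{Dornhoff}. The construction of
$M_i$ and formula \eqref{torus} remain valid. The characters $\chi_i$ and $\theta_j$ contain each
non-trivial linear character of $U$ exactly once. Since these linear characters are rational,
$\chi_i$ and $\theta_j$ have Schur index $1$.

The values for $\psi$ and $\theta_j$ in the next theorem, and the arguments for them, are those of
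\cite[Theorem 6.2]{BN}.

\begin{Theorem}\label{even}
Put $\gamma=(-1,-1)$ if $q=4$ and $\gamma=1$ if $q\ge8$. Then
\[
\dd(\psi)=q+1,\qquad \cl(\theta_j)=\gamma,\qquad
\cl(\chi_i)=\gamma\cdot\bigl(2,\vartheta_{q-1}^{(2i)}-2\bigr).
\]
\end{Theorem}

\begin{proof}
For $\psi$ we have $W\cong\MA_q$ as before. Let $W$ afford $\theta_j$ or $\chi_i$. The eigenspaces
in $W$ of the $q-1$ non-trivial characters $\lambda\colon U\to\{\pm1\}$ are pairwise orthogonal
lines, and $\langle a\rangle$ permutes them transitively. Fix one such $\lambda$ and an
eigenvector $w\in W$ for it, and scale $F$ so that $F(w,w)=1$. Then $W\cong\MI_{q-1}\perp W^U$.
For $\theta_j$ we have $W^U=0$, so $\cl(\theta_j)=\cl(\MI_{q-1})=\gamma$.

For $\chi_i$ put $\zeta=\zeta_{q-1}^i$, $\delta=(\zeta-\zeta^{-1})^2=\vartheta_{q-1}^{(2i)}-2$ and
$E=\MQ(\zeta)=K(\sqrt\delta)$. Identify $E\otimes_KW$ with $M_i$. By Schur's lemma the Hermitian
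extension $h$ of $F$ is a multiple of the standard Hermitian form on $M_i$. We have
$w=y\sum_u\lambda(u)v_u$ for some $y\in E^\times$, so the $U$-fixed vector $v=y\sum_uv_u$
satisfies $h(v,v)=h(w,w)=1$. Let a bar denote complex conjugation on the first factor of
$E\otimes_KW$. By \eqref{torus}, $v$ and $\bar v$ are eigenvectors of $a$ for the distinct
eigenvalues $\zeta^{-1}$ and $\zeta$, so $h(v,\bar v)=0$. Hence $W^U$ consists of the vectors
$xv+\bar x\bar v$ with $x\in E$, and such a vector has norm $2x\bar x$. This shows that
\[
W\cong\MI_{q-1}\perp\langle2,-2\delta\rangle .
\]
As $\dd(\MI_{q-1})=-1$, formula \eqref{sum} gives
$\cl(\chi_i)=\gamma\cdot(2,-2\delta)=\gamma\cdot(2,\delta)$.
\end{proof}

Part (a) of the following corollary is the case left open in \cite[Remark 6.5]{BN}. The other
assertions are \cite[Theorems 6.3 and 6.4]{BN}.

\begin{Corollary}
Let $r=(q-1)/\gcd(q-1,i)$. The class $\cl(\chi_i)$ is non-trivial at a place $\wp$ of $K$ above
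the prime $\ell$ if and only if
\begin{itemize}
\item[(a)] $\ell=2$ and $-1$ is a power of $2$ modulo $r$, or
\item[(b)] $\ell\equiv\pm3\pmod8$ and $r$ is a power of $\ell$.
\end{itemize}
The only exception is $q=4$, where $\cl(\chi_1)=[\mathcal{Q}_{3,\infty}]$. If $n$ is odd, then
$\cl(\chi_i)=1$.
\end{Corollary}

\begin{proof}
For $q=4$ we get $(-1,-1)(2,-3)=[\mathcal{Q}_{3,\infty}]$. For $q\geq8$ the class
$\cl(\chi_i)=(2,\delta)$ is trivial at $\wp$ exactly when $2$ is a local norm from
$E=\MQ(\zeta_r)$.

If $\ell=2$, then $E/\MQ$ is unramified at $\ell$ and $2$ is a prime element of $K_\wp$. It fails
to be a norm exactly when $\wp$ is inert in $E$, that is, when $-1$ lies in the decomposition group
$\langle2\rangle\le(\MZ/r\MZ)^\times$.

If $\ell$ is odd, then the unit $2$ is a norm unless $\wp$ ramifies in $E$, which happens exactly
when $r$ is a power of $\ell$. In that case the residue field is $\MF_\ell$, and $2$ is a norm if
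and only if it is a square modulo $\ell$.

For odd $n$ the order of $2$ modulo $r$ is odd, which excludes both (a) and (b). Since $(2,\delta)$
is also trivial at the real places, it is then trivial.
\end{proof}

\end{document}
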